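\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cBp}{\cB^\times}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{The sections of a theta characteristic\\ on a branched covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eskin, Okounkov, and Pandharipande expressed the parity of the pull-back of a theta characteristic under a covering with odd ramification in terms of monodromy. We drop the condition on the ramification and pass from the parity to the number of sections. The monodromy of any theta characteristic on any covering of degree $d$ gives an explicit lower bound for this number. We prove that a general covering of the given topological type exceeds the bound by at most $5d^2/2$, and attains it if the base has genus at least $4d^2$. The condition on the genus cannot be made independent of $d$. Over a base of any genus, the bound is attained in degree at least $4$ by primitive coverings with two simple branchpoints, and by pull-backs under primitive coverings with two $3$-cycles.
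\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

\subsubsection{}

Consider a branched covering
$$
f:\cC\to\cB
$$
of degree $d$ between compact Riemann surfaces. The base $\cB$ is connected of genus $g$, while $\cC$ may have several components. Fix a theta characteristic $L$ on $\cB$, by which we mean a line bundle with an isomorphism $L^2\cong K_\cB$. Its parity $p(L)=h^0(L) \bmod 2$ is constant in families \cite{At,Mum}, and
$$
q_L(\gamma)=p(L\otimes\gamma)+p(L)
$$
is a quadratic form on $H^1(\cB,\Zt)$ with Arf invariant $p(L)$.

When all ramification indices of $f$ are odd, the usual pull-back of $L$ twisted by half of the ramification divisor is a theta characteristic on $\cC$, which we denote by $f^*L$. The main theorem of \cite{EOP} identifies $q_{f^*L}(\gamma)-q_L(f_*\gamma)$ with the obstruction to lifting a monodromy representation to the Sergeev group, and so computes $p(f^*L)$. A related formula for $p(f^*L)$ had been found by Serre \cite{Se}. Serre's formula has been carried over to other base schemes \cite{EKV,Sel}, and coverings of any curve have been counted according to their parity \cite{Gu}. In these works the ramification is odd and $h^0$ is computed modulo $2$.

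\subsubsection{}

Here we let the ramification be arbitrary, take an arbitrary theta characteristic $\vt$ on $\cC$, and ask for the integer $h^0(\vt)$.

This integer can jump in families, so the question concerns its general value. As the complex structure of $\cB$ and the branchpoints vary over Teichm\"uller space, the triple $(f,L,\vt)$ deforms with them. By semicontinuity, $h^0(\vt)$ takes its least value outside a proper analytic subset. We call the deformations outside such a subset \emph{general}. The general value is a topological invariant of $(f,\vt)$, and Theorems \ref{t2} and \ref{t3} compute it from the monodromy.

\subsection{The monodromy of a theta characteristic}

\subsubsection{}

Let $\cBp$ be the complement of the branchpoints. Over a disk in $\cBp$ with coordinate $z$, the bundle $L$ has a section $\sqrt{dz}$, and on each sheet $\vt$ has a section with square $f^*dz$. All these sections are unique up to sign. Their ratios form an orthonormal frame of a local system $V$ of rank $d$ such that
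$$
f_*\vt=V\otimes L \quad \textup{over $\cBp$}\,.
$$
The monodromy of $V$ lies in the group $\sB(d)\subset O(d)$ of signed permutation matrices. For $\vt=f^*L$ it is the permutation monodromy of $f$.

A ramification point $z=u^k$ contributes to $f_*\vt$ the local sections
\begin{equation}\label{loc}
u^j\sqrt{du}=k^{-1/2}\,z^{\frac{2j+1-k}{2k}}\sqrt{dz}\,,\quad j=0,\dots,k-1\,.
\end{equation}
The exponents lie strictly between $-\frac12$ and $\frac12$ for even $k$ as well as for odd $k$. The corresponding block of the local monodromy has characteristic polynomial $x^k+(-1)^k$.

\subsubsection{}

Call a complex local system $W$ on $\cBp$ \emph{admissible} if its monodromy group is finite and no local monodromy has the eigenvalue $-1$. Near a puncture $z=0$ there is then a multivalued flat frame $\{e_a\}$ such that the sections
$$
z^{\alpha_a}e_a\,,\quad |\alpha_a|<\tfrac12\,,
$$
are single-valued. They extend $W$ to a holomorphic bundle $E_W$ on $\cB$, and $E_{W^*}=E_W^*$. We set
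$$
H(W)=H^0(\cB,E_W\otimes L)\,,\quad h(W)=\dim H(W)\,.
$$
By \eqref{loc}, the system $V$ is admissible and $h^0(\vt)=h(V)$. The Riemann--Roch formula reads
\begin{equation}\label{RR}
h(W)-h(W^*)=\deg E_W=-\sum\alpha_a\,,
\end{equation}
where the sum runs over all exponents at all punctures.

\subsection{The parity}

\subsubsection{}

We call $W$ \emph{real} if it has an invariant nondegenerate symmetric form $\langle\ ,\ \rangle$. Its monodromy $\rho$ may then be taken to lie in $O(r)$, where $r$ is the rank. Each local monodromy has a unique expression $\exp X$, where $X\in\mathfrak{so}(r)$ has eigenvalues of absolute value less than $\pi$. The exponential of $X$ in the double cover $\Pin(r)$ is its \emph{canonical lift}.

Present $\pi_1(\cBp)$ by the relation $\prod[a_i,b_i]\prod\delta_j=1$, in which the $\delta_j$ go around the punctures. Lift $\rho(a_i)$ and $\rho(b_i)$ arbitrarily and $\rho(\delta_j)$ canonically, and define $\Lift(W)\in\Zt$ by
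$$
\prod_i\,[\hat\rho(a_i),\hat\rho(b_i)]\,\prod_j\hat\rho(\delta_j)=(-1)^{\Lift(W)}\,.
$$
The local monodromies have determinant $1$, so $\det W\in H^1(\cB,\Zt)$.

\begin{Theorem}\label{t1}
For a real admissible local system $W$ of rank $r$,
\begin{equation}\label{thm1}
h(W)\equiv r\,p(L)+q_L(\det W)+\Lift(W)\pmod 2\,.
\end{equation}
In particular, for any covering $f$ and any theta characteristic $\vt$ on $\cC$,
$$
p(\vt)=d\,p(L)+q_L(\det V)+\Lift(V)\,.
$$
\end{Theorem}

\subsubsection{}

The theorem of \cite{EOP} is the special case of a covering with odd ramification made of two copies of $\cC$, one carrying $f^*L$ and the other $f^*L\otimes\gamma$; see Section \ref{sEOP}. Given \eqref{loc}, Theorem \ref{t1} follows quickly from Serre's formula for orthogonal bundles. Our main concern is with the next two theorems.

\subsection{The dimension}

\subsubsection{}

For an irreducible admissible $W$, define $m(W)$ as follows. If $W$ is real, then $m(W)\in\{0,1\}$ is the right-hand side of \eqref{thm1}. Otherwise,
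$$
m(W)=\max\Big(0,-\sum\alpha_a\Big)\,.
$$
Extend $m$ additively to direct sums. The integer $m(V)$ is computed from $q_L$ and the monodromy alone, and \eqref{RR} and \eqref{thm1} give
\begin{equation}\label{lower}
h^0(\vt)\ge m(V)\,.
\end{equation}
For example, let $f$ be a double covering of $\PP^1$. The local monodromies of $V$ are rotations by $\frac\pi2$ and by $-\frac\pi2$, say $n_+$ and $n_-$ in number. Then $m(V)=|n_+-n_-|/4$, which is the classical value of $h^0(\vt)$ on a hyperelliptic curve.

\begin{Theorem}\label{t2}
Let $f$ be a covering of degree $d$ with any ramification, and let $\vt$ be any theta characteristic on $\cC$. For a general deformation,
\begin{equation}\label{thm2a}
m(V)\le h^0(\vt)\le m(V)+\tfrac52\,d^2\,.
\end{equation}
If $g\ge 4d^2$, then for a general deformation
\begin{equation}\label{thm2b}
h^0(\vt)=m(V)\,.
\end{equation}
\end{Theorem}

Neither the error term in \eqref{thm2a} nor the condition on $g$ depends on the number of branchpoints or on the monodromy group.

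\subsubsection{}

One would like \eqref{thm2b} to hold always, or at least for all $g$ beyond an absolute constant. Raynaud's bundles without a theta divisor \cite{Ra} show that this is false.

\begin{Proposition}\label{pR}
For every $g\ge2$ there are an unramified covering $f$ of a curve of genus $g$ and a theta characteristic $L$ such that $h^0(f^*L)>m(V)$ for all deformations. For even $g$, one can take $d\le 6\cdot 4^g$.
\end{Proposition}

The genus needed for \eqref{thm2b} therefore grows at least like $\log d$ and at most like $d^2$. We do not determine its true order.

\subsubsection{}

The closest earlier results known to us are the following. Beauville \cite{Be} computed the sections of invariant theta characteristics on double coverings. Landesman and Litt \cite{LL} proved that a general isomonodromic deformation of an irreducible flat bundle of rank $r<2\sqrt{g+1}$ is semistable; through Clifford's theorem, this bounds $h(W)$ by a quantity of order $rg$. For the untwisted Dirac operator, the analog of \eqref{thm2b} is the theorem that a generic metric has only the harmonic spinors forced by the index; see \cite{ADH1}.

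\subsection{Coverings with minimal branchpoints}

\subsubsection{}

A branchpoint of $f$ will be called \emph{minimal} if the sheets are permuted around it by a transposition or by a $3$-cycle, and \emph{simple} in the first case. The covering is \emph{primitive} if $\cC$ is connected and $f$ is not a composition of two coverings of smaller degree. Two minimal branchpoints make any condition on the genus unnecessary.

\begin{Theorem}\label{t3}
Let $f$ be a primitive covering of any curve $\cB$, with two minimal branchpoints $\tau_1,\tau_2$ and arbitrary further ramification. Keep $\cB$ and the other branchpoints fixed, and move $\tau_1,\tau_2$ to general position.
\begin{enumerate}
\item[(a)] If $d\ge3$ and one of $\tau_1,\tau_2$ is simple, then $h^0(\vt)\le 1$ for every theta characteristic $\vt$ on $\cC$.
\item[(b)] If $d\ge4$ and all ramification indices are odd, then
$$
h^0(f^*L)-h^0(L)\in\{0,1\}\,.
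$$
\end{enumerate}
In both cases the dimension is thus determined by Theorem \ref{t1}.
\end{Theorem}

\subsubsection{}

For the torus with $L=\cO$, the case studied in \cite{EOP}, part (b) says that $h^0(f^*L)$ equals $1$ on odd coverings and $2$ on even ones.

For $\cB=\PP^1$, it says that the theta constant of $f^*L$ is not identically zero on any even component of the Hurwitz space. This applies to all connected coverings of degree $d\ge4$ branched in $3$-cycles, as these are primitive. Their theta constants were considered by Fried \cite[Section 6]{Fr}, who obtained nonvanishing from the realization of general curves as such coverings \cite{AP}. Theorem \ref{t3} needs no relation between $d$ and the genus of $\cC$.

Part (b) is false without the minimal branchpoints; see Section \ref{sex}. We do not know whether one of them would be enough.

\section{Proof of Theorem \ref{t1}}

\subsection{}

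Let $E$ be a holomorphic bundle of rank $r$ on $\cB$ with a nondegenerate symmetric form. Topologically, it is the complexification of a Euclidean bundle $E_\R$. The formula of Serre \cite{Se}, which builds on \cite{At,Mum}, states that
$$
h^0(E\otimes L)\equiv r\,p(L)+q_L(\det E)+w_2(E_\R)\pmod 2\,.
$$
Since $E_{W^*}=E_W^*$, this applies to $E=E_W$. We have to show that $w_2(E_\R)=\Lift(W)$.

Take a disk $|z|\le1$ around a puncture with local monodromy $\exp X$. Applying $z^{-X/2\pi i}$ to a real orthonormal flat frame gives an orthonormal frame of $E_W$ over the disk. On the circle $z=e^{2\pi it}$ the operator is $\exp(-tX)$, so the new frame is real there and trivializes $E_\R$ over the disk. In this trivialization, parallel transport along the circle is the path $\exp(tX)$, $0\le t\le1$.

Outside the disks, a Pin structure on $E_\R$ is the same as a lift of $\rho$ to $\Pin(r)$. By the above, it extends over a disk precisely when the local monodromy is lifted canonically. Hence $E_\R$ has a Pin structure if and only if $\Lift(W)=0$. On an orientable surface the obstruction to a Pin structure is $w_2$, and the theorem follows.

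\subsection{}\label{sEOP}

Let us recover the theorem of \cite{EOP}. Suppose the ramification is odd, and let $V$ and $P$ be the local systems of $f^*L\otimes\gamma$ and $f^*L$. Then $\det(V\oplus P)=f_*\gamma$, so \eqref{thm1} gives
$$
q_{f^*L}(\gamma)-q_L(f_*\gamma)=\Lift(V\oplus P)\,.
$$

The Sergeev group is generated by $\sS(d)$, involutions $\xi_1,\dots,\xi_d$ permuted by $\sS(d)$, and a central involution $\epsilon$ with $\xi_i\xi_j=\epsilon\,\xi_j\xi_i$ for $i\neq j$. Map it to the complex Clifford algebra on anticommuting involutions $\xi_i,\eta_i$ by
$$
\epsilon\mapsto-1\,,\quad \xi_i\mapsto\xi_i\,,\quad (ij)\mapsto\tfrac{\sqrt{-1}}2\,(\xi_i-\xi_j)(\eta_i-\eta_j)\,.
$$
Up to powers of $\sqrt{-1}$, which cancel in commutators, this lifts the action of $\sB(d)$ on $V\oplus P$ to $\Pin(2d)$.

A local monodromy has odd order, and its canonical lift in \cite{EOP} is its unique lift of odd order. On $V\oplus P$ it acts by two conjugate blocks. Our canonical lift therefore has odd order too, because the signs from the two blocks cancel. Thus $\Lift(V\oplus P)$ is the obstruction defined in \cite{EOP}.

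\section{Proof of Theorem \ref{t2}}

\subsection{Reduction to an irreducible system}

\subsubsection{}

A finite intersection of dense open sets is dense, so the irreducible constituents of $V$ can be treated one at a time. Let $W$ be one of them, let $r$ be its rank, and call
$$
e(W)=h(W)-m(W)
$$
its \emph{excess}. If $W$ is real, the excess vanishes exactly when $h(W)\le1$. Otherwise it equals $\min(h(W),h(W^*))$.

We first bound the excess in every genus. We then show that a handle with trivial monodromy lowers it, and that a surface of large genus has many such handles.

\subsubsection{}

Over a coordinate disk in $\cBp$ we trivialize $L$ by $\sqrt{dz}$ and $W$ by a flat frame. Sections of $E_W\otimes L$ become functions with values in a fixed vector space, also denoted by $W$. By analytic continuation, the span of the values of a section is preserved by the monodromy. Therefore:
\begin{equation}\label{span}
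\textup{the values of a nonzero meromorphic section span $W$.}
\end{equation}

\subsection{A bound in every genus}

\subsubsection{}

\begin{Proposition}\label{pbound}
For a general deformation, either $h(W^*)=0$ or
$$
h(W)\le r+\tfrac52\,r(r-1)\,.
$$
In particular, $e(W)\le\frac52r^2$.
\end{Proposition}

Summing over the constituents of $V$ gives \eqref{thm2a}.

For the proof, assume $h(W^*)\ne0$. Choose $y\in\cBp$ so that all the numbers $h^0(E_W\otimes L(-ny))$, $n\ge0$, take their least values among all deformations of the pointed curve. They are then locally constant in any such deformation. On a general $\cB$, this excludes finitely many $y$. We also require that $t(y)\neq0$ for some $t\in H(W^*)$.

Take a coordinate $z$ centered at $y$. Let $P_n\subset W$ be the space of coefficients $v_n$ of the sections of the form
\begin{equation}\label{expan}
s=v_nz^n+v_{n+1}z^{n+1}+\cdots\in H(W)\,.
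\end{equation}
Then $h(W)=\sum_{n\ge0}\dim P_n$.

\subsubsection{}

We use the standard action of vector fields near $y$ on the moduli of pointed curves, as in \cite{BS}. For $j\ge1$, the field $z^{1-j}\partial_z$ acts on half-forms by the operator
$$
D_j\,z^n=\lambda_j(n)\,z^{n-j}\,,\quad \lambda_j(n)=n+\tfrac{1-j}2\,.
$$

\begin{Lemma}\label{lS}
For $s$ as in \eqref{expan} and $j\ge1$, there is a meromorphic section $\tilde s$ of $E_W\otimes L$, regular away from $y$, with $\tilde s=D_js+O(z^n)$.
\end{Lemma}

\begin{proof}
Detach a disk around $y$ and glue it back, along an annulus, by the time $\ep$ flow $\phi_\ep$ of the vector field. The space of sections vanishing to order $n$ at $y$ has constant dimension for small $\ep$, so $s$ extends to a holomorphic family of such sections. This family is a pair $s^{\rm out}_\ep$, $s^{\rm in}_\ep$ satisfying
$$
s^{\rm out}_\ep=\sqrt{\phi_\ep'}\ s^{\rm in}_\ep\circ\phi_\ep\,,\quad s^{\rm in}_\ep=O(z^n)\,.
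$$
The derivative of $s^{\rm out}_\ep$ at $\ep=0$ equals $D_js+O(z^n)$ on the annulus. It thus extends meromorphically over the disk and gives $\tilde s$.
\end{proof}

For $1\le j\le n$ we have $\lambda_j(n)\neq0$, so the lemma gives $P_n\subset P_{n-j}$. For $n=1$ and $j=2$, the section $\tilde s$ has a simple pole with residue $v_1/2$. The residue theorem for the $1$-form $\langle\tilde s,t\rangle$ then gives $\langle v_1,t(y)\rangle=0$. Hence
\begin{equation}\label{filt}
W\supsetneq P_1\supset P_2\supset\cdots\,.
\end{equation}

\subsubsection{}

\begin{Lemma}\label{ldrop}
If $k\ge1$ and $P_k=P_{k+5}$, then $P_k=0$.
\end{Lemma}

\begin{proof}
Write $P=P_k$. For $k\le n\le k+4$, the rule $v_n\mapsto v_{n+1}$ defines a linear map
$$
\sigma_n:P\to W/P\,,
$$
because $P_n=P_{n+1}=P$. If $j\ge2$ and $n-j\ge k$, the first two coefficients of $\tilde s$ agree with those of $D_js$. Therefore
\begin{equation}\label{sig}
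\lambda_j(n)\,\sigma_{n-j}=\lambda_j(n+1)\,\sigma_n\,.
\end{equation}
Take $n=k+4$ and $x=n-\frac12$. Three instances of \eqref{sig} are
$$
x\sigma_{n-2}=(x+1)\sigma_n\,,\quad (x-2)\sigma_{n-4}=(x-1)\sigma_{n-2}\,,\quad (x-1)\sigma_{n-4}=x\sigma_n\,.
$$
Elimination gives $(x^2-x+1)\sigma_n=0$, so $\sigma_n=0$. The cases $j=2,3$ of \eqref{sig} now yield $\sigma_l=\sigma_{l-1}=0$ for $l=k+2$.

Next, let $y$ move on the fixed curve $\cB$. The spaces $P=P(y)$ form a holomorphic subbundle of $W$ away from finitely many points. Any local section $v(y)$ of it is the leading coefficient of a holomorphic family
$$
s_y=v(y)(z-y)^l+w(y)(z-y)^{l+1}+\cdots\in H(W)\,,
$$
and $w(y)\in P(y)$ since $\sigma_l=0$. The derivative
$$
\partial_ys_y=-l\,v\,(z-y)^{l-1}+\big(v'-(l+1)w\big)(z-y)^l+\cdots
$$
lies in $H(W)$ as well. From $\sigma_{l-1}=0$ we get $v'\in P(y)$. So $P$ is a local subsystem of $W$. It is proper by \eqref{filt}, and therefore zero.
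\end{proof}

Each of the values $r-1,\dots,1$ is thus taken at most five times by $\dim P_n$, $n\ge1$. Together with $\dim P_0\le r$, this proves Proposition \ref{pbound}.

\subsection{Attaching a handle}

\subsubsection{}

By attaching a \emph{standard handle} we mean forming the connected sum of $\cB$ with a torus that carries the trivial local system and an even spin structure. The even spin structures on a one-holed torus are all diffeomorphic, so the result is well defined topologically. The monodromy group and the number $m(W)$ do not change. The idea of removing harmonic spinors by a handle appears in \cite{ADH2}.

\begin{Lemma}\label{lhandle}
Let $\cB$ have any complex structure, and attach a standard handle. For some complex structure on the new surface, the excess of $W$ is at most $\max(0,e(W)-1)$.
\end{Lemma}

Fix a coordinate disk in $\cBp$. For two of its points $x\neq y$, let $H_{x,y}\subset H(W)$ consist of the sections $s$ such that
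\begin{equation}\label{symm}
\langle s(x),t(y)\rangle=\langle s(y),t(x)\rangle\quad\textup{for all $t\in H(W^*)$}\,.
\end{equation}
We show that $H_{x,y}\ne H(W)$ for some $x,y$ unless $e(W)=0$, and that after attaching a thin handle at $x$ and $y$ there are at most $\dim H_{x,y}$ sections. These two facts prove the lemma.

\subsubsection{}

Suppose that $H_{x,y}=H(W)$ for all $x,y$. If $H(W)$ or $H(W^*)$ is zero, then $e(W)=0$. Otherwise, take nonzero $s\in H(W)$ and $t\in H(W^*)$.

If $\sum c_is(x_i)=0$, then $\sum c_it(x_i)$ annihilates all values of $s$ by \eqref{symm}, and vanishes by \eqref{span}. Hence $t=As$ for a constant linear map $A:W\to W^*$, which is symmetric by \eqref{symm}. Continuing the identity $t=As$ along loops and using \eqref{span} again, we see that $A$ is invariant under the monodromy.

So $W$ is real. By Schur's lemma $A$ is unique up to a scalar, and every $s$ is proportional to $A^{-1}t$. Thus $h(W)=1$ and $e(W)=0$.

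\subsubsection{}

Now remove the disks of radius $\ep$ around $x$ and $y$, and glue the two boundary circles by
$$
\phi(z)=y-\frac{\ep^2}{z-x}\,.
$$
Glue $W$ by the identity and $L$ by $\sqrt{\phi'}=\ep/(z-x)$. The tangent to the neck makes one full turn with respect to $dz$, so the quadratic form of the new spin structure vanishes on the neck by Johnson's formula \cite{Jo}. The handle is therefore standard. Call the new curve $\cB_\ep$.

A section on $\cB_\ep$ has Laurent expansions $\sum a_n(z-x)^n$ and $\sum b_n(z-y)^n$ at the two ends of the handle. The gluing condition is
\begin{equation}\label{glue}
a_{-n-1}=(-1)^n\ep^{2n+1}b_n\,,\quad b_{-n-1}=-(-1)^n\ep^{2n+1}a_n\,,\quad n\ge0\,.
\end{equation}
Let $Y$ be the complement of fixed small disks of radius $\delta$ around $x$ and $y$. If the section has norm $1$ in $L^2(Y)$, Cauchy's estimate bounds $a_n$ and $b_n$, for $n\ge0$, by a constant times $(2\delta)^{-n}$. By \eqref{glue}, the polar parts are then $O(\ep)$ on compact subsets of $\cB\setminus\{x,y\}$.

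It follows that any sequence of such sections with $\ep\to0$ has a subsequence converging uniformly on $Y$ to some $s\in H(W)$, with $a_0\to s(x)$ and $b_0\to s(y)$. For $t\in H(W^*)$, the residue theorem on the complement of the two disks and \eqref{glue} give
$$
\ep\,\big(\langle b_0,t(x)\rangle-\langle a_0,t(y)\rangle\big)=O(\ep^3)\,.
$$
Hence $s\in H_{x,y}$. Applying this to orthonormal bases, we see that for small $\ep$ there are at most $\dim H_{x,y}$ independent sections on $\cB_\ep$. Lemma \ref{lhandle} is proved.

\subsection{Finding handles}

\subsubsection{}

Dunfield and Thurston \cite{DT} found handles with trivial monodromy by applying the pigeonhole principle to the monodromy group. We apply it to one sheet at a time, which gives a polynomial bound.

\begin{Lemma}\label{lpig}
Let $\Sigma$ be an oriented surface of genus $k$ with one boundary component and a base point on the boundary. Suppose $\pi_1(\Sigma)$ acts on a set with at most $n$ elements, where $n\le k$, and let $v$ be one of them. Then $\Sigma$ has a subsurface of genus $k-n+1$ with one boundary component, containing the base point, whose fundamental group fixes $v$.
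\end{Lemma}

\begin{proof}
Realize $\Sigma$ as the ribbon graph with two vertices joined by $2k+1$ edges, in the same cyclic order at both vertices. Put the base point at a corner of the first vertex. Since $2k+1>2n$, some three edges transport $v$ to the same element over the second vertex. These three edges span a one-holed torus whose fundamental group fixes $v$.

The surface $\Sigma$ is the boundary connected sum, at the base point, of this torus and a surface of genus $k-1$. Repeat the argument with the latter as long as its genus is at least $n$. The $k-n+1$ tori so obtained form the required subsurface.
\end{proof}

\subsubsection{}

Assume $g\ge4d^2$. Start from the complement of a disk containing all the branchpoints, and apply Lemma \ref{lpig} successively to the vectors of the orthonormal frame of $V$. Once $i$ of them are fixed, the orbit of the next one has at most $2(d-i)$ elements. The total loss of genus is
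$$
(2d-1)+(2d-3)+\dots+1=d^2\,.
$$
We arrive at a subsurface of genus $g-d^2$, with one boundary component, on which $V$ is trivial.

The quadratic form $q_L$ on its homology is an orthogonal sum of planes, at most one of which has Arf invariant $1$. Such a decomposition is realized by disjoint one-holed tori, since the mapping class group surjects onto the symplectic group modulo $2$. Thus, topologically, $(\cB,L,V)$ is obtained from a surface of genus $d^2+1$ by attaching
$$
g-d^2-1\ge\left\lfloor\tfrac52\,d^2\right\rfloor
$$
standard handles.

On the smaller surface, Proposition \ref{pbound} provides a complex structure with $e(W)\le\frac52d^2$. Applying Lemma \ref{lhandle} to each handle in turn, we obtain a complex structure on $\cB$ with $e(W)=0$. By semicontinuity $e(W)=0$ for a general deformation, which proves \eqref{thm2b}.

\section{Proof of Theorem \ref{t3}}

\subsection{A criterion}

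\subsubsection{}

Let $W$ be an irreducible real admissible local system. Given a simple arc in $\cBp$ joining two punctures $\tau_1$ and $\tau_2$, we can regard their local monodromies $T_1,T_2$ as operators on the same space. Let $U_j$ be the image of $T_j-1$.

\begin{Proposition}\label{pcrit}
Suppose that $\dim U_1=\dim U_2=2$ and that, for some simple arc, $U=U_1+U_2$ is an irreducible representation of $\langle T_1,T_2\rangle$ of dimension at least $3$. Then $h(W)\le1$ for general positions of $\tau_1$ and $\tau_2$.
\end{Proposition}

We differentiate sections with respect to $\tau_1$ and $\tau_2$, as in the theory of isomonodromic deformations \cite{SMJ}. If $h(W)\ge2$, this produces a differential system of rank $2$. When the two points collide, the system forces $\dim U\le2$.

\subsubsection{}

Choose a rational function $z$ on $\cB$ and a disk $D$, free of other punctures, on which $z$ is a coordinate. Slide $\tau_1$, $\tau_2$, and the arc into $D$, and write $\tau_j$ also for $z(\tau_j)$.

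As $\tau_1$ and $\tau_2$ move, the finite Galois covering that trivializes $W$ varies in an algebraic family, by the Riemann existence theorem. We may therefore work over the field $\F$ of algebraic functions of $\tau_1,\tau_2$. The flat components of a rational section of $E_W\otimes L$ are algebraic functions of $z,\tau_1,\tau_2$. Let $\partial_j$ be their derivative in $\tau_j$ at a fixed point of $\cB$.

The plane $U_j$ has a basis of isotropic eigenvectors $e_j^\pm$ of $T_j$, with $\langle e_j^+,e_j^-\rangle=1$ and with exponents $\pm\alpha_j$, where $0<\alpha_j<\frac12$. Near $\tau_j$ a rational section has the form
$$
s=s^0+s^+e_j^++s^-e_j^-\,,\quad s^\pm\in(z-\tau_j)^{\pm\alpha_j}\,\F((z-\tau_j))\,,
$$
where $s^0$ takes values in $U_j^\perp$. Let $N$ be the $\F$-vector space of sections that are regular away from $\tau_1,\tau_2$ and have $s^0$ regular at both points. It is preserved by $\partial_1$ and $\partial_2$.

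Define $\ord_js$ as the largest integer $k$ for which
$$
s^\pm=a^\pm(z-\tau_j)^{k\pm\alpha_j}+\textup{higher terms}
$$
with some $a^\pm\in\F$. It is finite for $s\ne0$ by \eqref{span}. The operator $\partial_j$ multiplies $a^\pm$ by the nonzero numbers $-(k\pm\alpha_j)$, and so lowers $\ord_j$ by exactly one. For $i\neq j$, the operator $\partial_i$ differentiates the coefficients at $\tau_j$ and does not lower $\ord_j$.

\subsection{A system of rank two}

\subsubsection{}

Set
$$
H_k=\{s\in N:\ \ord_1s\ge k,\ \ord_2s\ge0\}\,.
$$
Then $\dim_\F H_0$ is the general value of $h(W)$, and $H_k=0$ for large $k$.

For $s,t\in H_0$, the $1$-form $\langle\partial_js,t\rangle$ has at most one pole, at $\tau_j$. Its residue there must vanish, which gives
$$
\alpha_j\big(a^-(s)\,a^+(t)-a^+(s)\,a^-(t)\big)=0\,.
$$
Here $a^\pm$ are the coefficients of order $0$ at $\tau_j$. So $a^+$ and $a^-$ are linearly dependent on $H_0$, and the condition $\ord_j\ge1$ has codimension at most one in $H_0$.

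The map $\partial_1^k:H_k\to H_0$ multiplies the two leading coefficients at $\tau_1$ by nonzero constants. The coefficients of order $k$ are thus linearly dependent on $H_k$, and $\dim H_k/H_{k+1}\le1$ for all $k\ge0$.

\subsubsection{}

Assume that $\dim H_0\ge2$. Then $\dim H_k=2$ for some $k\ge0$. The subspaces
$$
K_1=H_{k+1}\,,\quad K_2=\{s\in H_k:\ \ord_2s\ge1\}
$$
are nonzero, and $\partial_jK_j\subset H_k$. No nonzero subspace of $H_k$ is stable under $\partial_j$, since this operator lowers $\ord_j$. Hence $K_1$ and $K_2$ are lines. They are distinct, for otherwise we would have $\partial_1K_1\subset K_2=K_1$.

Let $s_j$ span $K_j$. One of the two coefficients of order $0$ at $\tau_2$ is nonzero on $s_1$. It is a linear functional on $H_k$ with kernel $K_2$. Scale $s_1$ so that this coefficient equals $1$. It then vanishes on $\partial_1s_1$, so $\partial_1s_1\in K_2$. Normalizing $s_2$ in the same way at $\tau_1$, we obtain
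\begin{equation}\label{sys}
\partial_1s_1=A\,s_2\,,\quad \partial_2s_2=B\,s_1\,,\quad A,B\in\F\,.
\end{equation}

\subsubsection{}

Over $D$ the local system splits as $U\oplus U^\perp$. The $U$-components $u_j$ of $s_j$ satisfy \eqref{sys}, and are nonzero by \eqref{span}. Substitute
$$
\tau_1=b\,,\quad \tau_2=b+\ep\,,\quad z=b+\ep y\,,
$$
so that
$$
\partial_1=\partial_b-\partial_\ep+\frac{y-1}\ep\,\partial_y\,,\quad \partial_2=\partial_\ep-\frac y\ep\,\partial_y\,.
$$
Being algebraic, the functions $u_j$ have Puiseux expansions
$$
u_j=\ep^{\kappa_j}F_j(y,b)+\textup{higher powers of $\ep$}\,,\quad F_j\ne0\,.
$$
For general $b$, these converge locally uniformly in $y$ outside a finite set. Hence $F_j$, as a function of $y$, has monodromy $T_1$ and $T_2$ around $0$ and $1$. Since $U$ is irreducible, the values of $F_1$ span $U$.

The left-hand sides of \eqref{sys} have order at least $\kappa_1-1$ and $\kappa_2-1$ in $\ep$, while $A$ and $B$ do not depend on $y$. Comparing the terms of these orders gives
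\begin{equation}\label{ode}
(y-1)\,\partial_yF_1=\kappa_1F_1+A_0F_2\,,\quad y\,\partial_yF_2=\kappa_2F_2-B_0F_1\,,
\end{equation}
with scalars $A_0,B_0$ that depend only on $b$ and may be zero.

Each $\ell\in U^*$ yields a scalar solution $(\ell(F_1),\ell(F_2))$ of \eqref{ode}, which is nonzero if $\ell\neq0$. The solution space has dimension $2$, so $\dim U\le2$. This contradiction proves Proposition \ref{pcrit}.

\subsection{The choice of an arc}

\subsubsection{}

We return to the covering $f$. By Jordan's theorem, a primitive permutation group containing a transposition is the symmetric group, and one containing a $3$-cycle contains the alternating group.

In case (b), we therefore have $V=\C\oplus W$ with $W$ irreducible and real, and $h(W)=h^0(f^*L)-h^0(L)$.

In case (a), we take $W=V$ and label the points so that $\tau_2$ is simple. By \eqref{loc}, $T_2$ is a rotation by a right angle in a coordinate plane, so $T_2^2$ changes the signs of two coordinates. Its conjugates generate all even sign changes. For $d\ge3$ the coordinate lines are distinct characters of this subgroup, and they are permuted transitively. Thus $W$ is irreducible.

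In both cases $\dim U_j=2$, again by \eqref{loc}. It remains to find the arc required in Proposition \ref{pcrit}.

\subsubsection{}

Let $S_j$ be the set of sheets permuted around $\tau_j$.

\begin{Lemma}\label{larc}
If $|S_1|<d$, then along some simple arc from $\tau_1$ to $\tau_2$ the set $S_2$ meets both $S_1$ and its complement.
\end{Lemma}

\begin{proof}
Remove a small disk around $\tau_1$ and take a base point on its boundary. An arc $\gamma$ from the base point to $\tau_2$ determines a conjugate $T_\gamma$ of the permutation around $\tau_2$, and all conjugates arise in this way. Suppose that $T_\gamma$ preserves $S_1$ whenever $\gamma$ is simple. We show by induction on the number of self-crossings that it does so for every $\gamma$.

Consider the last crossing along $\gamma$, and the final segment $\nu$ leading from it to $\tau_2$. Let $\gamma_1$ follow $\gamma$ up to its first passage through this crossing and then follow $\nu$. Let $\gamma_2$ be obtained from $\gamma$ by pushing the strand of that first passage along $\nu$ and over $\tau_2$. Both arcs have fewer crossings than $\gamma$, and
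$$
T_\gamma=T_{\gamma_1}^{\pm1}\,T_{\gamma_2}\,T_{\gamma_1}^{\mp1}\,.
$$
This completes the induction.

The $T_\gamma$ generate a nontrivial normal subgroup of a primitive group. Such a subgroup is transitive and cannot preserve $S_1$, a contradiction.
\end{proof}

\subsubsection{}

The hypothesis of Proposition \ref{pcrit} holds as soon as the four products $\langle e_1^\pm,e_2^\pm\rangle$ are nonzero. Indeed, $U$ has no fixed vectors, so a nonzero invariant subspace contains one of the $e_j^\pm$. Applying the other monodromy and then the first, we find that it contains all four. Also $U_1\ne U_2$, as otherwise $e_1^+$ would be proportional to one of the isotropic vectors $e_2^\pm$.

There are two situations in which these products are nonzero.
\begin{enumerate}
\item[(i)] The sets $S_1$ and $S_2$ have exactly one common sheet. The coordinates of $e_j^\pm$ are nonzero on $S_j$ and zero elsewhere, so each product consists of a single nonzero term.
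\item[(ii)] $\dim U=3$. The real planes $U_1\neq U_2$ then have no common isotropic line, and distinct isotropic lines in $\C^3$ are never orthogonal.
\end{enumerate}

In case (a) with $|S_1|<d$, Lemma \ref{larc} gives (i). In case (a) with $|S_1|=d=3$, every arc gives (ii), since $U_2$ is a coordinate plane and $U_1$ is not. In case (b), Lemma \ref{larc} gives two $3$-cycles with one or two common sheets, and these are the situations (i) and (ii) respectively.

Proposition \ref{pcrit} now gives $h(W)\le1$. As $\cC$ has finitely many theta characteristics, a general position of $\tau_1,\tau_2$ serves for all of them at once. Theorem \ref{t3} is proved.

\section{Coverings with excess}

\subsection{Proof of Proposition \ref{pR}}

\subsubsection{}

We follow the construction of Raynaud \cite{Ra}. Let $n$ be the least prime factor of $g$, and let $\ell$ be the least odd prime different from $n$. Embed an arbitrary curve $\cB$ of genus $g$ in its Jacobian $J$, and let $\Theta$ be a symmetric theta divisor. Multiplication by $n$ on $J$ induces an unramified covering $\pi:\widetilde\cB\to\cB$ of degree $n^{2g}$, with $\widetilde\cB\subset J$.

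Let $M$ be the restriction of $\cO(n\Theta)$ to $\widetilde\cB$. Since $[n]^*\Theta\sim n^2\Theta$ and $\Theta\cdot\cB=g$, we can write
$$
M=\eta\otimes\pi^*Q\,,\quad \eta^n\cong\cO\,,\quad \deg Q=g/n\,.
$$
For any line bundle $\xi$ of degree $0$ on $\cB$, the bundle $M\otimes\pi^*\xi$ is the restriction of a translate of $\cO(n\Theta)$. It has a nonzero section, because $|n\Theta|$ has no base points. As $g/n\le g-1$, we conclude that
\begin{equation}\label{ray}
H^0(\cB,\pi_*\eta\otimes\xi\otimes L)\ne0\quad\textup{for all $\xi$ of degree $0$}\,.
\end{equation}

\subsubsection{}

The monodromy of the local system $\pi_*\eta$ is an $n$-group. Take $\xi$ of order $\ell$. An irreducible constituent of $\pi_*\eta\otimes\xi$ has rank a power of $n$, so its determinant has order divisible by $\ell$. It is therefore not real, and it has $m=0$ since there are no punctures. By \eqref{ray}, one of these constituents has positive excess.

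This constituent occurs in the permutation system of $\cC\to\cB$, where $\cC\to\widetilde\cB$ is the cyclic covering that trivializes $\eta\otimes\pi^*\xi$. Thus every $(\cB,L)$ of genus $g$ has an unramified covering of degree at most $\ell n^{2g+1}$ with $h^0(f^*L)>m(V)$. For even $g$ this degree bound is $6\cdot4^g$.

There are finitely many topological types of such coverings. For each of them, the inequality holds on a closed analytic subset of Teichm\"uller space. These subsets cover the space, so one of them is the whole space. This proves the proposition.

\subsection{A primitive example}\label{sex}

Let $\cB$ be a curve of genus $2$, written as $y^2=\prod_{i=1}^5(x-x_i)$, and let $L=\cO(\infty)$. The permutations $(12)$, $(34)$, $(23)$, $(23)$ at $x_1,\dots,x_4$, together with $(12)(34)$ at infinity, define a map $\phi:\PP^1\to\PP^1$ of degree $4$ with two double poles.

Let $\cC$ be the normalization of the fiber product of $\phi$ and $x:\cB\to\PP^1$. Then $f:\cC\to\cB$ is unramified. Its monodromy group is $\sS(4)$, because $\phi$ is unramified over $x_5$. The curve $\cC$ is hyperelliptic of genus $5$, and $f^*L$ is twice the hyperelliptic pencil. Hence, for every complex structure on $\cB$,
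$$
h^0(f^*L)-h^0(L)=3-1=2\,.
$$
So primitivity alone does not imply the conclusion of Theorem \ref{t3}(b).

\end{document}
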